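\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ee}{\mathrm e}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ell}{\mathrm L}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Observability without Time Iteration]{Observability for Non-autonomous Systems without Time Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

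\begin{abstract}
Bombach, Gabel, Seifert, and Tautenhahn showed that, for an evolution family on a Banach space, an uncertainty principle and a dissipation estimate imply final-state observability from every set of times $E$ of positive measure.
We give a one-page proof that uses neither an interpolation inequality, nor density points, nor a telescoping series.
The times at which the observation is small are sorted by the size of the state, and each resulting class is seen to lie in a short interval.
The argument also shows that the bound on the observability constant known for intervals holds for all measurable sets $E$, with $\abs{E}$ in place of the length.
\end{abstract}
\maketitle

\section{Introduction}

Let $T>0$, and consider a state $x(t)$ in a Banach space $X$ which is monitored through bounded operators $C(t)$ with values in a Banach space $Y$:
\begin{equation}\label{eq:system}
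  \dot x(t)=-A(t)x(t),\quad x(0)=x_0,\qquad y(t)=C(t)x(t),\qquad t\in[0,T].
\end{equation}
Given a measurable set $E\subseteq[0,T]$ and $r\in[1,\infty]$, one would like to have a \emph{final-state observability estimate}
\begin{equation}\label{eq:obs-intro}
  \norm{x(T)}_X\le C_\obs\norm{y}_{\Ell^r(E;Y)}
\end{equation}
with $C_\obs$ independent of $x_0$.
The main theorem of Bombach, Gabel, Seifert, and Tautenhahn \cite[Theorem~3.3]{BGST} derives \eqref{eq:obs-intro}, for every $E$ of positive measure, from an uncertainty principle and a dissipation estimate.
The purpose of this note is to give a simpler proof of that theorem.

The passage from these two estimates to observability goes back to Lebeau and Robbiano \cite{LR}.
Miller \cite{Miller} gave a direct version based on a telescoping series, and a Banach space version is due to Gallaun, Seifert, and Tautenhahn \cite{GST}; see \cite{Marbach} for a recent survey.
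Measurable sets of times were treated in \cite{PW,AEWZ,WZ17} by running the telescoping series along a sequence which converges to a density point of $E$.
The proof in \cite{BGST} combines this construction with an interpolation estimate for evolution families.

Two later works are closest to ours.
Gabel and Seelmann \cite{GS} gave the simplest proof of the theorem that we know of, under weaker hypotheses.
They remove the interpolation step, and retain an optimization over the frequency parameter, the density point construction, and the telescoping series.
M.~Wang and C.~Zhang \cite[Proposition~2.2]{WZ26} prove a related criterion for scalar functions in which the density point is replaced by the distribution function $t\mapsto\abs{E\cap(0,t)}$.
They thereby obtain a constant that depends on $E$ only through its measure, and again conclude with a weighted telescoping series.

\subsection{Level Sets Instead of Time Iteration}

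The proofs just described build a sequence of time intervals and pass an estimate from each interval to the next.
We build no such sequence. Instead, we look at the times at which the observation is very small, and use the following principle.

\medbreak
\begin{center}
\begin{tabular}{p{0.9\textwidth}}
\emph{Two such times at which the logarithm of the suitably normalized state has the same dyadic size are close to each other.}
\end{tabular}
\end{center}
\medbreak

Indeed, a state that is poorly observed has a substantial high-frequency part, so it must have been much larger a short time before.
Summing a geometric series over the dyadic sizes shows that the poorly observed times cannot fill more than half of $E$, and \eqref{eq:obs-intro} follows.
The set $E$ enters only in this last step.
As a by-product, the explicit form of $C_\obs$ given for intervals in \cite[Remark~3.7]{BGST} and \cite[Theorem~2.2]{GS} extends to all measurable sets.

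Some ingredients are borrowed.
Lemma~\ref{lem:two-times} is the usual first step of the Lebeau--Robbiano strategy and appears, in essentially this form, in \cite{BGST,GS}.
Geometric sequences of frequencies are used already in \cite{LR}, and adapting a free parameter to the size of the solution is the familiar way to derive interpolation inequalities, cf.~\cite{Robbiano}.
Bounding an exceptional set one dyadic level at a time is the idea behind Borel's growth lemma in function theory, see \cite{Borel} and \cite[Lemma~2.4]{Hayman}.
We have not seen this idea used for observability.
No result from these works is needed in our proofs.

\subsection{Outline}

Section~\ref{sec:evolution} fixes the setting.
Section~\ref{sec:obs} contains the theorem and its complete proof.
In Section~\ref{sec:extensions}, which is not needed for the theorem, we apply the same argument to weaker hypotheses and to singular measures in time.

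\section{Evolution Families}\label{sec:evolution}

We write $\cL(X,Y)$ for the bounded linear operators from $X$ to $Y$, $\cL(X)$ for $\cL(X,X)$, and $\abs{E}$ for the Lebesgue measure of $E$. We use the convention $1/\infty=0$.

\begin{defn}
A family $(U(t,s))_{0\le s\le t\le T}$ in $\cL(X)$ is an \emph{exponentially bounded evolution family} if there are $M\ge1$ and $\omega\in\R$ such that
\[
  U(s,s)=\id,\qquad U(t,s)U(s,\tau)=U(t,\tau),\qquad \norm{U(t,s)}_{\cL(X)}\le M\ee^{\omega(t-s)}
\]
whenever $0\le\tau\le s\le t\le T$. We put $\omega_+\coloneqq\max\{\omega,0\}$.
\end{defn}

The state of \eqref{eq:system} is understood to be $x(t)=U(t,0)x_0$.
The operators $A(t)$ play no further role, and no continuity of $U$ is assumed.

\section{Observability from Measurable Sets of Times}\label{sec:obs}

We work under the following assumptions.

\begin{hypo}\label{hypo}
Let $X,Y$ be Banach spaces, $T>0$, and $(U(t,s))_{0\le s\le t\le T}$ an exponentially bounded evolution family on $X$.
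Let $C\colon[0,T]\to\cL(X,Y)$ satisfy $\norm{C}_\infty\coloneqq\sup_t\norm{C(t)}_{\cL(X,Y)}<\infty$, and let $t\mapsto\norm{C(t)U(t,0)x_0}_Y$ be measurable for each $x_0\in X$.
Suppose that there are operators $P_\lambda\in\cL(X)$, $\lambda>0$, and constants $d_0,d_1,d_3,\gamma_1,\gamma_2,\gamma_3>0$ and $d_2\ge1$ with $\gamma_1<\gamma_2$ such that
\begin{align}
  \norm{P_\lambda x}_X&\le d_0\ee^{d_1\lambda^{\gamma_1}}\norm{C(t)P_\lambda x}_Y,\label{eq:UP}\\
  \norm{(\id-P_\lambda)U(t,s)x}_X&\le d_2\ee^{-d_3\lambda^{\gamma_2}(t-s)^{\gamma_3}}\norm{x}_X\label{eq:DE}
\end{align}
for all $\lambda>0$, $x\in X$, and $0\le s\le t\le T$.
\end{hypo}

\begin{rem}
This is \cite[Hypothesis~3.1]{BGST}, except that we do not ask for $(P_\lambda)_{\lambda>0}$ to be uniformly bounded.
The uncertainty principle is \eqref{eq:UP}, and the dissipation estimate is \eqref{eq:DE}.
\end{rem}

Three combinations of the constants will occur:
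\[
  \beta\coloneqq\frac{\gamma_1\gamma_3}{\gamma_2-\gamma_1},\qquad
  K\coloneqq d_2\bigl(1+d_0\norm{C}_\infty\bigr)\ge1,\qquad
  L\coloneqq\biggl(\frac{3d_1^{\gamma_2/\gamma_1}}{d_3}\biggr)^{1/\gamma_3}.
\]

\begin{thm}\label{thm:main}
Under Hypothesis~\ref{hypo}, let $E\subseteq[0,T]$ be measurable with $\abs{E}>0$.
Then, for all $x_0\in X$ and $r\in[1,\infty]$,
\[
  \norm{U(T,0)x_0}_X\le\frac{C_1}{\abs{E}^{1/r}}\exp\biggl(\frac{C_2}{\abs{E}^{\beta}}+\omega_+T\biggr)\,
  \Bigl\lVert\,\norm{C(\cdot)U(\cdot,0)x_0}_Y\Bigr\rVert_{\Ell^r(E)},
\]
where $C_1\coloneqq8d_0KM$ and $C_2\coloneqq\bigl(2L/(1-2^{-1/\beta})\bigr)^{\beta}$.
\end{thm}

For the rest of the note, fix $x_0\in X$ and write
\[
  x(t)\coloneqq U(t,0)x_0,\quad F(t)\coloneqq\norm{x(t)}_X,\quad G(t)\coloneqq\norm{C(t)x(t)}_Y,\quad m\coloneqq\inf_{t\in[0,T]}F(t).
\]
We first combine \eqref{eq:UP} and \eqref{eq:DE}.

\begin{lem}\label{lem:two-times}
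For all $\lambda>0$ and $0\le s<t\le T$, we have
\[
  \ee^{-d_1\lambda^{\gamma_1}}F(t)\le d_0G(t)+K\ee^{-d_3\lambda^{\gamma_2}(t-s)^{\gamma_3}}F(s).
\]
\end{lem}

\begin{proof}
Put $h\coloneqq\norm{(\id-P_\lambda)x(t)}_X$. By \eqref{eq:UP} and the triangle inequality,
\[
  F(t)\le\norm{P_\lambda x(t)}_X+h\le d_0\ee^{d_1\lambda^{\gamma_1}}\bigl(G(t)+\norm{C}_\infty h\bigr)+h .
\]
Divide by $\ee^{d_1\lambda^{\gamma_1}}\ge1$, and estimate $h$ by \eqref{eq:DE}, using $x(t)=U(t,s)x(s)$.
\end{proof}

The next proposition says that the observation is rarely small.

\begin{prop}\label{prop:cover}
Suppose that $m>0$. Let $a\ge\ln(2K)$ and $\eta\coloneqq\ee^{-a}m$. Then the set
\[
  B\coloneqq\{t\in[0,T]:d_0G(t)\le\eta/2\}
\]
can be covered by closed intervals $I_n$, $n\in\N_0$, of length $L(2^na)^{-1/\beta}$.
\end{prop}

\begin{proof}
Put $a_n\coloneqq2^na$. Since $a>0$ and $F\ge m=\eta\ee^{a}$, the set $B$ is the union of the sets
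\[
  B_n\coloneqq\{t\in B:\eta\ee^{a_n}\le F(t)<\eta\ee^{2a_n}\},\qquad n\in\N_0 .
\]
Let $s<t$ both belong to $B_n$. Lemma~\ref{lem:two-times} with $\lambda=(a_n/d_1)^{1/\gamma_1}$ gives
\[
  \eta\le\ee^{-a_n}F(t)\le\frac\eta2+K\eta\exp\bigl(2a_n-d_3(a_n/d_1)^{\gamma_2/\gamma_1}(t-s)^{\gamma_3}\bigr).
\]
Therefore,
\begin{equation}\label{eq:key}
  d_3(a_n/d_1)^{\gamma_2/\gamma_1}(t-s)^{\gamma_3}\le2a_n+\ln(2K)\le3a_n ,
\end{equation}
that is, $t-s\le La_n^{-1/\beta}$. Hence $B_n$ lies in a closed interval of this length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $x(T)=U(T,t)x(t)$ for every $t$, we have $F(T)\le M\ee^{\omega_+T}m$. In particular, we may assume $m>0$.
Apply Proposition~\ref{prop:cover} with $a\coloneqq\ln(2K)+C_2/\abs{E}^{\beta}$.
The set $B$ is measurable because $G$ is, and
\[
  \abs{B}\le\sum_{n=0}^\infty L(2^na)^{-1/\beta}=\frac{La^{-1/\beta}}{1-2^{-1/\beta}}\le\frac{\abs{E}}2
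\]
by the definition of $C_2$. Thus $G>\ee^{-a}m/(2d_0)$ on the set $E\setminus B$, which has measure at least $\abs{E}/2$. For every $r\in[1,\infty]$, it follows that
\[
  F(T)\le M\ee^{\omega_+T}m\le M\ee^{\omega_+T}\,2d_0\ee^{a}\Bigl(\frac2{\abs{E}}\Bigr)^{1/r}\norm{G}_{\Ell^r(E)} .
\]
As $\ee^a=2K\exp(C_2/\abs{E}^\beta)$ and $2^{1/r}\le2$, this is the claim.
\end{proof}

\begin{rem}
\begin{enumerate}[(a)]
\item Since $\abs{E}^{-1/r}\le\max\{1,\abs{E}^{-1}\}$, one constant $C_\obs$ serves for all $r\in[1,\infty]$. Hence Theorem~\ref{thm:main} contains \cite[Theorem~3.3]{BGST} in full.
\item For $E=[0,T]$, our constant has the form $C_1T^{-1/r}\exp(C_2T^{-\beta}+C_3T)$ of \cite[Remark~3.7]{BGST}, with the same exponent $\beta$. The values of $C_1$, $C_2$, and $C_3=\omega_+$ differ from those given there.
\item Neither $F$ nor the sets $B_n$ have to be measurable, as we only use the intervals $I_n$.
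\end{enumerate}
\end{rem}

\section{Two Extensions}\label{sec:extensions}

\subsection{Weaker Hypotheses}

Gabel and Seelmann \cite{GS} require the uncertainty principle only on $E$, and they allow the dissipation estimate to blow up as $t-s\to0$.
Both features are easy to include.

\begin{cor}
Let $E\subseteq[0,T]$ be measurable with $\abs{E}>0$, and let $d_4\ge0$. Weaken Hypothesis~\ref{hypo} as follows:
\begin{enumerate}[(a)]
\item the boundedness of $C$ and \eqref{eq:UP} are required only for $t\in E$;
\item \eqref{eq:DE} is required only for $s,t\in E$ with $s<t$, and with an additional factor $\exp(d_4(t-s)^{-\beta})$ on the right-hand side.
\end{enumerate}
Then Theorem~\ref{thm:main} remains true for this set $E$, provided that $\norm{C}_\infty$ is read as the supremum over $E$ and $L$ is replaced by
\[
  L'\coloneqq\max\Bigl\{d_4^{1/\beta},\ \bigl(4d_1^{\gamma_2/\gamma_1}/d_3\bigr)^{1/\gamma_3}\Bigr\}.
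\]
\end{cor}

\begin{proof}
For $s<t$ in $E$, Lemma~\ref{lem:two-times} holds with $K$ multiplied by $\exp(d_4(t-s)^{-\beta})$.
For $s<t$ in $B_n\cap E$, we thus obtain \eqref{eq:key} with right-hand side $3a_n+d_4(t-s)^{-\beta}$.
Either $d_4(t-s)^{-\beta}>a_n$, or this right-hand side is at most $4a_n$.
In both cases, $t-s\le L'a_n^{-1/\beta}$.
The proof of Theorem~\ref{thm:main} now applies with $B\cap E$ in place of $B$.
\end{proof}

\subsection{Singular Measures in Time}

Proposition~\ref{prop:cover} does not refer to Lebesgue measure, so it also applies to sets of times of measure zero.
For the heat equation, observability from suitable null sets, namely discrete sequences of times, is known from the work of Burq and Moyano \cite{BM}.

\begin{cor}
Under Hypothesis~\ref{hypo}, let $\nu$ be a Borel probability measure on $\R$ supported in $[0,T]$.
Suppose that there are $c,\alpha>0$ with $\nu(I)\le c\abs{I}^\alpha$ for all compact intervals $I$, and that $G$ is $\nu$-measurable.
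Then, for all $r\in[1,\infty]$,
\[
  \norm{U(T,0)x_0}_X\le C_1\ee^{b+\omega_+T}\norm{G}_{\Ell^r(\nu)},
  \quad\text{where}\quad
  b\coloneqq L^\beta\Bigl(\frac{2c}{1-2^{-\alpha/\beta}}\Bigr)^{\beta/\alpha}.
\]
\end{cor}

\begin{proof}
As before, we may assume $m>0$. Proposition~\ref{prop:cover} with $a\coloneqq\ln(2K)+b$ yields
\[
  \nu(B)\le\sum_{n=0}^\infty cL^\alpha(2^na)^{-\alpha/\beta}=\frac{cL^\alpha a^{-\alpha/\beta}}{1-2^{-\alpha/\beta}}\le\frac12 .
\]
Hence $m\le2d_0\ee^a2^{1/r}\norm{G}_{\Ell^r(\nu)}$, and $F(T)\le M\ee^{\omega_+T}m$ completes the proof.
\end{proof}

For example, $\nu$ may be the natural measure on the middle-thirds Cantor set in $[0,T]$, with $\alpha=\ln2/\ln3$.

\begin{thebibliography}{99}

\bibitem{AEWZ}
J.~Apraiz, L.~Escauriaza, G.~Wang, and C.~Zhang,
\emph{Observability inequalities and measurable sets},
J. Eur. Math. Soc. \textbf{16} (2014), 2433--2475.

\bibitem{BGST}
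C.~Bombach, F.~Gabel, C.~Seifert, and M.~Tautenhahn,
\emph{Observability for non-autonomous systems},
SIAM J. Control Optim. \textbf{61} (2023); arXiv:2203.08469.

\bibitem{Borel}
\'E.~Borel,
\emph{Sur les z\'eros des fonctions enti\`eres},
Acta Math. \textbf{20} (1897), 357--396.

\bibitem{BM}
N.~Burq and I.~Moyano,
\emph{Propagation of smallness and control for heat equations},
J. Eur. Math. Soc. \textbf{25} (2023), 1349--1377.

\bibitem{GS}
F.~Gabel and A.~Seelmann,
\emph{A unified observability result for non-autonomous observation problems},
Arch. Math. \textbf{122} (2024); arXiv:2307.10716.

\bibitem{GST}
D.~Gallaun, C.~Seifert, and M.~Tautenhahn,
\emph{Sufficient criteria and sharp geometric conditions for observability in Banach spaces},
SIAM J. Control Optim. \textbf{58} (2020); arXiv:1905.10285.

\bibitem{Hayman}
W.~K.~Hayman,
\emph{Meromorphic Functions},
Clarendon Press, Oxford, 1964.

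\bibitem{LR}
G.~Lebeau and L.~Robbiano,
\emph{Contr\^ole exact de l'\'equation de la chaleur},
Comm. Partial Differential Equations \textbf{20} (1995), 335--356.

\bibitem{Marbach}
F.~Marbach,
\emph{Time-iteration methods for controllability},
lecture notes (2026), arXiv:2602.19272.

\bibitem{Miller}
L.~Miller,
\emph{A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups},
Discrete Contin. Dyn. Syst. Ser. B \textbf{14} (2010), 1465--1485.

\bibitem{PW}
K.~D.~Phung and G.~Wang,
\emph{An observability estimate for parabolic equations from a measurable set in time and its applications},
J. Eur. Math. Soc. \textbf{15} (2013), 681--703.

\bibitem{Robbiano}
L.~Robbiano,
\emph{Fonction de co\^ut et contr\^ole des solutions des \'equations hyperboliques},
Asymptotic Anal. \textbf{10} (1995), 95--115.

\bibitem{WZ17}
G.~Wang and C.~Zhang,
\emph{Observability inequalities from measurable sets for some abstract evolution equations},
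SIAM J. Control Optim. \textbf{55} (2017); arXiv:1406.3422.

\bibitem{WZ26}
M.~Wang and C.~Zhang,
\emph{Observability from measurable sets for heat equations with bounded space-time potentials},
preprint (2026), arXiv:2611.16811.

\end{thebibliography}

\end{document}
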